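\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\maxP}{\textnormal{\textsc{Max-}}\ensuremath{\pi}}
\newcommand{\alg}{\textnormal{\textsc{Alg}}}

\title{A Short Proof for the Advice Complexity of the\\ Online Induced Subgraph Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Maximum independent set, maximum clique, and maximum induced planar subgraph
  all ask for a largest vertex set that induces a graph with some hereditary
  property $\pi$. In the online setting, each vertex has to be accepted or
  rejected on arrival. Komm, Kr\'alovi\v{c}, Kr\'alovi\v{c}, and Kudahl
  [MFCS 2016] proved that, for every non-trivial hereditary $\pi$, competitive
  ratio $c$ on $n$ vertices costs $n\log(1+(c-1)^{c-1}/c^c)$ bits of advice, up
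  to an additive $O(\log^2 n)$. Their proof uses reductions to and from
  asymmetric string guessing, whose analysis by Boyar et al.\ [STACS 2015]
  carries most of the difficulty.

  We give a direct, self-contained proof. For the lower bound, we generate the
  input by tossing coins whose biases depend on the answers of the algorithm.
  The probabilities of all inputs add up to one, and the binomial theorem turns
  this into the desired bound. A single term of the same binomial sum yields the
  upper bound. We also give a short proof of the lower bound
  $\Omega(n/(c^2\log c))$ of Komm et al.\ for algorithms with preemption.
\end{abstract}

\section{Introduction}

An online algorithm has to commit to its decisions before it has seen the whole
input. Advice complexity measures how much information about the unseen part it
needs to guarantee a solution of a given quality.

The inputs in this paper are simple undirected graphs $G$ on the vertex set
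$V=\{v_1,\dots,v_n\}$. In step $j$, the vertex $v_j$ arrives together with its
edges to $v_1,\dots,v_{j-1}$, and the algorithm accepts or rejects it. Except in
Section~\ref{sec:preem}, this decision is final. The algorithm is not told $n$.

A \emph{graph property} $\pi$ is a class of graphs closed under isomorphism. It
is \emph{hereditary} if it is closed under taking induced subgraphs, and
\emph{non-trivial} if, up to isomorphism, infinitely many graphs have it and
infinitely many do not. We fix a non-trivial hereditary property $\pi$ and call
$S\subseteq V$ \emph{feasible in $G$} if the induced subgraph $G[S]$ has $\pi$.
Thus, subsets of feasible sets are feasible. The problem \maxP{} asks for a
largest feasible set. For a real number $c\ge1$, an algorithm is
\emph{$c$-competitive on $G$} if it accepts a feasible set whose size is at least
$1/c$ times the optimum.

We use the tape model of advice \cite{BKKKM09,HKK10}. An oracle that knows $G$
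writes an infinite binary string, of which the algorithm may read a prefix. Let
$A_{c,n}$ be the least $b$ for which some algorithm is $c$-competitive on every
$n$-vertex input, given suitable advice, while reading at most $b$ bits. All our
estimates are uniform in $c$, so $c$ may be any function of $n$. We assume
$n\ge2$, write $\log$ for $\log_2$, and put $0^0=1$.

\subsection*{Organization, Related Work, and Results}

Let $B_c:=\log\bigl(1+(c-1)^{c-1}/c^c\bigr)$. The main result of Komm et al.\
\cite{KKKK16} is that
\begin{equation}\label{eq:main}
  B_c\cdot n-O(\log^2 n)\;\le\;A_{c,n}\;\le\;B_c\cdot n+O(\log n)\;.
\end{equation}
(The corollary in Section~3 of their preprint is printed with the two error terms
interchanged. The theorems it summarizes give \eqref{eq:main}, since it is the
reduction for the lower bound that loses $O(\log^2 n)$ bits.)

We know of no earlier proof of \eqref{eq:main} other than theirs. It starts from
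Ramsey's theorem, by which $\pi$ contains all independent sets or all cliques. It
then takes a graph without large feasible sets from Bartal et al.\ \cite{BFL06},
and reduces asymmetric string guessing to \maxP{}, using extra advice to repair
the wrong guesses of the simulated algorithm. A converse reduction gives the
upper bound. The term $B_c\cdot n$ is imported from Boyar et al.\ \cite{BFKM15}.
They relate the guessing problem to covering designs, treat known history by a
separate adversary argument, and finally estimate and maximize the resulting
bounds over the size of the optimum.

Our proof invokes none of these results. Section~\ref{sec:prelim} expresses
$2^{B_c n}$ as the maximum of a binomial sum, and Section~\ref{sec:no_preem}
derives both halves of \eqref{eq:main} from that sum. The main simplification is
in the lower bound, where one random experiment handles all sizes of the optimum
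at once and also accounts for wrong guesses. It replaces the reduction, the
adversary argument, and the binomial estimates. Section~\ref{sec:preem}, which is
not needed for \eqref{eq:main}, deals with preemption.

Several ingredients are due to others. The algorithm for the upper bound is that
of Boyar et al., based on the random covering method of Erd\H{o}s and Spencer
\cite{ES74}; only its analysis is different here. The hard instances are those of
Komm et al., which generalize the ones of Halld\'orsson et al.\ \cite{HIMT02} for
independent set. We plant an arbitrary graph with $\pi$ where they plant an
independent set, which makes Ramsey's theorem unnecessary. Lemma~\ref{lm:graph}
is from \cite{BFL06,LY93}, and we prove it by the first moment method of
Erd\H{o}s \cite{E47}. Summing probabilities over all inputs is the idea behind
Kraft's inequality and encoding arguments \cite{MMR17}. Information-theoretic
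lower bounds on advice were developed by Emek et al.\ \cite{EFKR11} and Mikkelsen
\cite{M15}. Exponential moments, which we use in Section~\ref{sec:preem}, were
applied to the advice complexity of AdWords by Chowdhury \cite{C26}.

\section{Preliminaries}\label{sec:prelim}

As $\pi$ is non-trivial, it contains arbitrarily large graphs. By heredity, there
is therefore a graph $P$ on $V$ that has $\pi$, whatever $n$ is. We also fix a
graph $H$ that does not have $\pi$, and let $h\ge2$ be its number of vertices.

For an algorithm \alg{} and a string $\phi\in\{0,1\}^b$, let $\alg^\phi$ be the
deterministic online algorithm obtained by writing $\phi$, followed by zeros, on
the tape. Should it fail to answer in some step, we let it reject from then on.
If \alg{} is $c$-competitive with $b$ bits on $n$-vertex inputs, then for each
such input one of these $2^b$ algorithms is $c$-competitive on it.

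For $0\le u\le1$, let
\[ f(u):=1-u+u^z, \qquad\text{where } z:=1-1/c\;. \]
By the binomial theorem,
\begin{equation}\label{eq:binom}
  f(u)^n=\sum_{t=0}^n\binom nt u^{zt}(1-u)^{n-t}\;.
\end{equation}

\begin{lemma}\label{lm:f}
  The maximum of $f$ on $[0,1]$ is $2^{B_c}$. It is attained at
  $u=z^c\le1/\mathrm e$.
\end{lemma}

\begin{proof}
  If $c=1$, then $f(u)=2-u$ and the claim is clear. Otherwise, $f$ is concave and
  $f'(u)=zu^{-1/c}-1$ vanishes at $z^c=(1-1/c)^c\le1/\mathrm e$. Since $cz=c-1$,
  we get $f(z^c)=1+z^{c-1}(1-z)=1+(c-1)^{c-1}/c^c$.
\end{proof}

\section{\maxP{} without Preemption}\label{sec:no_preem}

We begin with the upper bound. The advice points to a large subset of an optimal
solution, taken from a short list that does not depend on the edges of the input.

\begin{theorem}\label{thm:ub}
  There is a $c$-competitive algorithm for \maxP{} that reads at most
  $B_c\cdot n+O(\log n)$ bits of advice. The hidden constant is absolute.
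\end{theorem}

\begin{proof}
  Let $t\ge1$ be the size of an optimal solution, and put
  \[ s:=\lceil t/c\rceil, \qquad
     Q:=\binom ns\Big/\binom ts=\binom nt\Big/\binom{n-s}{t-s}\;. \]
  A uniformly random $s$-subset of $V$ lies in a given $t$-subset with
  probability $1/Q$. If we draw $\lceil nQ\rceil$ of them independently, the
  given $t$-subset contains none with probability at most
  $\mathrm e^{-n}<2^{-n}$. By the union bound, there is a list of
  $\lceil nQ\rceil$ sets of size $s$ such that every $t$-subset of $V$ contains
  one of them.

  The oracle writes $n$, $t$, and $s$ in a self-delimiting way. From these
  numbers, the algorithm computes the lexicographically first such list. The
  oracle then writes the index of a member that lies in an optimal solution, and
  the algorithm accepts exactly this member. It is feasible and has size
  $s\ge t/c$. The advice has length $\log Q+O(\log n)$.

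  To bound $Q$, we keep only the $t$th term of \eqref{eq:binom} and use
  $zt\le t-s+1$. Lemma~\ref{lm:f} and Euler's integral
  $\int_0^1u^i(1-u)^j\,du=i!\,j!/(i+j+1)!$ give
  \begin{align*}
    2^{B_cn}\ge\int_0^1f(u)^n\,du
      &\ge\binom nt\int_0^1u^{t-s+1}(1-u)^{n-t}\,du\\
      &=\binom nt\frac{(t-s+1)!\,(n-t)!}{(n-s+2)!}
       \;\ge\;\frac{Q}{n(n+1)}\;,
  \end{align*}
  where the last step uses $s\ge1$. Hence, $\log Q\le B_c\cdot n+O(\log n)$.
\end{proof}

\begin{theorem}\label{thm:lb}
  Every $c$-competitive algorithm for \maxP{} reads at least
  $B_c\cdot n-O(\log^2n)$ bits of advice on some $n$-vertex input, even if it
  knows $n$. The hidden constant depends only on $\pi$.
\end{theorem}

For the proof, we need a graph in which all feasible sets are small.

\begin{lemma}[cf.\ \cite{BFL06,LY93}]\label{lm:graph}
  There is a constant $\kappa$, depending only on $\pi$, such that for every
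  $n\ge2$ some $n$-vertex graph $R_n$ has no feasible set of more than
  $\kappa\log n$ vertices.
\end{lemma}

\begin{proof}
  Let $\varepsilon:=2^{-\binom h2}$, and let $m$ be the least integer with
  $\varepsilon m>h^2\ln n$. Choose a graph on $V$ uniformly at random. Take any
  set of $h^2m$ vertices and identify it with the grid
  $\{0,\dots,h-1\}\times\{0,\dots,hm-1\}$. The grid contains the $m^2$ lines
  \[ \{(i,a+id)\mid 0\le i<h\}, \qquad a,d\in\{0,\dots,m-1\}\;. \]
  Two lines share at most one vertex, so the graphs they induce are mutually
  independent. Each is a copy of $H$ with probability at least $\varepsilon$.
  The expected number of feasible sets of size $h^2m$ is thus at most
  $n^{h^2m}\mathrm e^{-\varepsilon m^2}<1$. So some graph has no feasible set of
  size $h^2m=O(\log n)$, and by heredity no larger one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
  Let $R$ be a graph on $V$ whose feasible sets have at most $K$ vertices. We
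  show that a $c$-competitive algorithm \alg{} with $b$ bits of advice satisfies
  \begin{equation}\label{eq:lb}
    b\ge B_c\cdot n-2K\log n-4\;.
  \end{equation}
  The theorem follows by taking $R=R_n$ and $K=\kappa\log n$.

  For $T\subseteq V$, we define a graph $G_T$ on $V$. For $i<j$, it agrees on the
  pair $\{v_i,v_j\}$ with $P$ if $v_i\in T$, and with $R$ if $v_i\notin T$. Then
  $G_T$ coincides with $P$ on $T$, and with $R$ on $V\setminus T$. Therefore, $T$
  is feasible in $G_T$, and every feasible set has at most $K$ vertices
  outside~$T$.

  The edges that arrive with $v_j$ depend only on $T\cap\{v_1,\dots,v_{j-1}\}$.
  We may thus decide whether $v_j$ belongs to $T$ \emph{after} the algorithm has
  answered. Put $u:=z^c+1/n$, so that $1/n\le u<1$, and consider the following
  experiment.
  \begin{quote}
    Choose $\phi\in\{0,1\}^b$ uniformly at random and present the vertices to
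    $\alg^\phi$. After each answer, toss a fresh coin: an accepted vertex joins
    $T$ with probability $1-1/n$, and a rejected vertex joins $T$ with
    probability $u$.
  \end{quote}

  Fix any $T\subseteq V$. For some $\phi$, the algorithm $\alg^\phi$ accepts on
  $G_T$ a feasible set $S$ with $|S|\ge|T|/c$. Hence,
  \[ |S\setminus T|\le K \qquad\text{and}\qquad
     |T\setminus S|=|T|-|S|+|S\setminus T|\le z|T|+K\;. \]
  If the experiment chooses this $\phi$, then the algorithm answers as it does on
  $G_T$ for as long as the coins agree with $T$. So the probability $p(T)$ that
  the experiment produces $T$ satisfies
  \begin{align*}
    p(T)&\ge2^{-b}\,(1-1/n)^{|S\cap T|}\,(1/n)^{|S\setminus T|}\,
            u^{|T\setminus S|}\,(1-u)^{n-|S\cup T|}\\
        &\ge2^{-b-2}\,n^{-2K}\,u^{z|T|}(1-u)^{n-|T|}\;,
  \end{align*}
  where we used $(1-1/n)^n\ge1/4$ and $u\ge1/n$. Summing over all $T$, we obtain
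  from \eqref{eq:binom} that
  \[ 1\ge2^{-b-2}\,n^{-2K}f(u)^n\;. \]
  Finally, $u^z$ is non-decreasing in $u$, so Lemma~\ref{lm:f} gives
  $f(u)\ge f(z^c)-1/n\ge(1-1/n)\,2^{B_c}$. Thus, $f(u)^n\ge2^{B_cn-2}$, and
  \eqref{eq:lb} follows.
\end{proof}

Together, Theorems~\ref{thm:ub} and~\ref{thm:lb} give the result of Komm et al.

\begin{corollary}\label{cor:main}
  For every non-trivial hereditary property $\pi$, uniformly in $c\ge1$,
  \[ B_c\cdot n-O(\log^2n)\le A_{c,n}\le B_c\cdot n+O(\log n)\;. \]
\end{corollary}

If $H$ can be chosen complete or edgeless, we may take $R$ complete or edgeless,
respectively, and $K=h-1$ in \eqref{eq:lb}. In this case,
$A_{c,n}=B_c\cdot n\pm O(\log n)$. This covers independent sets, cliques, planar
graphs, and forests.

\section{\maxP{} with Preemption}\label{sec:preem}

We now allow the algorithm to drop accepted vertices at any time. A rejected or
dropped vertex is lost for good, and the set currently held has to be feasible
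after every step. Following Komm et al., we present the vertices in layers and
hide one vertex of $T$ in each layer. An exponential moment replaces their
reduction from string guessing and the entropy estimates that come with it.

\begin{theorem}\label{thm:preem}
  Let $c=c(n)\ge1$ satisfy $c\log(2c)=o(\sqrt{n/\log n})$. Every $c$-competitive
  algorithm for \maxP{} with preemption needs
  $\Omega\bigl(n/(c^2\log(2c))\bigr)$ bits of advice.
\end{theorem}

\begin{proof}
  Let $\sigma:=\lceil Cc\log(2c)\rceil$ and $k:=\kappa\log\sigma$, where the
  constant $C\ge2$ is so large that $k/\sigma\le1/(3c)$ for all $c\ge1$. Cut $V$
  into $m:=\lfloor n/\sigma\rfloor$ full layers of $\sigma$ consecutive vertices,
  followed by at most one shorter layer. Define a graph $R$ on $V$ as follows.
  Each full layer is a copy of $R_\sigma$, and the shorter one is an induced
  subgraph of $R_\sigma$. Two vertices in layers $i\ne j$ are adjacent if and
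  only if $v_i$ and $v_j$ are adjacent in $R_n$. A feasible set of $R$ has at
  most $k$ vertices in each layer. It meets at most $\kappa\log n$ layers, since
  keeping one of its vertices from each gives a copy of a feasible set of $R_n$.
  Its size is therefore at most $K:=k\kappa\log n$.

  Let $T$ consist of one vertex from each full layer, chosen uniformly and
  independently. The input is $G_T$ as defined in Section~\ref{sec:no_preem},
  except that pairs inside a layer always agree with $R$. As before, $T$ is
  feasible, and every feasible set has at most $K$ vertices outside $T$. The
  input up to the end of layer $i$ depends only on the choices in the layers
  before $i$.

  Suppose that \alg{} reads at most $b$ bits, and fix $\phi\in\{0,1\}^b$. Call a
  full layer a \emph{hit} if, at the end of that layer, $\alg^\phi$ holds at most
  $k$ of its vertices and one of them is in $T$. Given the choices in all earlier
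  layers, a hit has probability at most $k/\sigma\le1/(3c)$. So the number
  $X_\phi$ of hits satisfies
  \[ \mathbb E\bigl[2^{X_\phi}\bigr]\le\Bigl(1+\frac1{3c}\Bigr)^m
     \le\mathrm e^{m/(3c)}\le2^{m/(2c)}\;. \]

  On the other hand, for every $T$, some $\alg^\phi$ is $c$-competitive. It
  always holds a feasible set, and so at most $k$ vertices of any layer. It ends
  with at least $m/c-K$ vertices of $T$, each of which it already held at the end
  of that vertex's layer. Hence, $\sum_\phi2^{X_\phi}\ge2^{m/c-K}$ for every $T$.
  Taking expectations yields
  \[ b\ge\frac m{2c}-K\;. \]
  By the assumption on $c$, the first term is $\Omega(n/(c^2\log(2c)))$, and
  $K=O(\log(2c)\log n)$ is of smaller order.
\end{proof}

\section{Closing Remarks}

The proof of Corollary~\ref{cor:main} shows why the leading term does not depend
on $\pi$. The upper bound uses only heredity. The lower bound needs, in addition,
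one graph in which every set is feasible and one in which only small sets are.
The property enters the calculation solely through the number $K$
in~\eqref{eq:lb}.

If $\pi$ contains all cliques and all independent sets, then every $n$-vertex
graph has a feasible set of size $\Omega(\log n)$ by the usual bound on Ramsey
numbers. For such properties, no choice of $R$ in \eqref{eq:lb} improves the
error term $O(\log^2n)$. We do not know whether an error of this order is
necessary for some of them.

\end{document}
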